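\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theonn}{Theorem}
\theoremstyle{definition}
\newtheorem{exe}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Osc}{\mathscr{O}}
\newcommand{\Vsc}{\mathscr{V}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\Kr}{\mathrm{K}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\CH}{\mathrm{CH}}
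\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cf}{\mathfrak{c}}
\DeclareMathOperator{\Pic}{Pic}

\title{On smooth affine models for the vector bundles\\ of a closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of L{\o}nsted, the vector bundles on a finite complex of dimension $d$ correspond to the projective modules over a Noetherian ring of dimension $d$. For a closed manifold, this ring can be taken to be a localisation of a smooth affine $\Rb$-algebra. We prove that in every positive even dimension, there are manifolds for which the localisation cannot be avoided, even stably. In particular, if the real locus of a smooth affine variety has a compact orientable component of negative Euler characteristic, then the variety carries continuum many topologically trivial vector bundles, no two of which are stably isomorphic. For closed surfaces, this is the only obstruction: a smooth affine model with the same vector bundles in all ranks exists exactly for the sphere, the torus and the non-orientable surfaces.
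\end{abstract}

\section{Introduction}

\paragraph*{Algebraic models for topological vector bundles.} Let $M$ be a connected finite CW-complex. By a \emph{model} of $M$, we mean a connected smooth affine variety $X$ over $\Rb$ together with a continuous map $f:M\to X(\Rb)$. Giving $f$ amounts to giving a homomorphism from the finitely generated $\Rb$-algebra $\Osc(X)$ to the algebra of continuous functions on $M$. We call the model \emph{strict} if $f$ is a homeomorphism. Write $\Vsc_r(X)$ and $\Vsc_r^{\mathrm{top}}(M)$ for the sets of isomorphism classes of rank $r$ algebraic vector bundles on $X$ and of rank $r$ real topological vector bundles on $M$. The assignment $E\mapsto f^*E(\Rb)$ defines maps
\[\rho_r:\Vsc_r(X)\to\Vsc_r^{\mathrm{top}}(M),\qquad\rho:\Kr_0(X)\to\KO(M).\]
We say that the model is \emph{exact} if $\rho_r$ is bijective for every $r$, and \emph{stably exact} if $\rho$ is bijective. An exact model is stably exact.

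The standard spheres are the classical examples. Fossum \cite{Fos} proved that $\rho$ is surjective for them, and Swan \cite{Sw85} that it is bijective. The standard $2$-sphere and $3$-sphere are exact, by Barge--Ojanguren \cite{BO} and Fasel \cite{Fas} respectively. General existence theorems are known once finite generation is given up. L{\o}nsted \cite{Lon} showed that the vector bundles on any finite complex $M$ correspond bijectively to the finitely generated projective modules over a Noetherian ring of continuous functions of Krull dimension $\dim M$, and Swan \cite{Sw77} obtained much smaller rings with this property. If $M$ is a closed smooth manifold, then by Benedetti--Tognoli \cite{BT}, one may use the ring of regular functions on a suitable algebraic set diffeomorphic to $M$ (see \cite[Chapters 12 and 14]{BCR}). This ring is obtained from the coordinate ring of a strict model by inverting all functions without real zeros. Projective modules over such localisations continue to be studied, most recently in \cite{Ban,Wan}.

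These results leave open whether infinitely many denominators are really needed.
\begin{itemize}
\item[(A)] Does every closed connected manifold $M$ have an exact model of dimension $\dim M$, or at least a stably exact one?
\item[(B)] Which closed connected surfaces have a strict exact model?
\end{itemize}
It is easy to find particular models that are not exact. However, a manifold has a great many algebraic models, and to our knowledge no manifold was known for which all of them fail. Our main result answers Question (A) negatively. Here and below, $\chi$ is the Euler characteristic.

\begin{theonn}[Theorem \ref{theo:A}]
Let $M$ be a closed connected orientable manifold of even dimension $d$. Suppose that $\chi(M)<0$, or that $\chi(M)=0$ and $4$ divides $d$. Then $M$ has no strict stably exact model. If moreover the ring $\Hr^*(M,\Zb/2)$ is generated by Stiefel--Whitney classes of vector bundles, then $M$ has no stably exact model of dimension $\leqslant d$, strict or not.
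\end{theonn}

Let $\Sigma_g$ denote the closed orientable surface of genus $g$. Both assertions apply to $\Sigma_g\times(S^2)^m$ for $g\geqslant 2$ and $m\geqslant 0$, and to the tori $(S^1)^{4m}$ for $m\geqslant 1$. When the Euler characteristic is negative, the failure is as large as it can be.

\begin{theonn}[Corollary \ref{cor:continuum}]
Let $X$ be a connected smooth real affine variety of dimension $d$. Suppose that $X(\Rb)$ has a compact orientable component of negative Euler characteristic. Then $X$ carries continuum many pairwise non-stably isomorphic vector bundles $E$ of rank $d+1$ such that $E(\Rb)$ is trivial.
\end{theonn}

The proof combines two classical ideas. The first, due to Mumford \cite{Mum}, Bloch--Srinivas \cite{BS} and Jannsen \cite{Jan}, is that a complex variety with small Chow groups has no transcendental cohomology. We use it in the form of a K\"unneth formula for open varieties, as in \cite{To16}, after a norm argument which allows us to start from the Chow groups over $\Rb$. It shows that the fundamental class of a compact oriented real component is a Hodge class. The second idea is to compute the self-intersection of this class in two ways, by topology and by the Hodge--Riemann relations. In dimension $2$, this is the usual proof of Comessatti's theorem on real rational surfaces \cite{Com}. The closest earlier result in higher dimension is due to Kulkarni \cite{Kul} (see also \cite{To03}). He showed by Hodge theory that a compact real locus has nonnegative Euler characteristic when $X(\Rb)\hookrightarrow X(\Cb)$ is a homotopy equivalence. We assume nothing about the topology of $X(\Cb)$ or the birational type of $X$.

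For surfaces, there is no further obstruction, in any rank. This answers Question (B).

\begin{theonn}[Theorem \ref{theo:B}]
A closed connected surface has a strict exact model if, and only if, it is a sphere, a torus or a non-orientable surface.
\end{theonn}

The existence part rests on the classification of rank $2$ bundles on real affine surfaces, which goes back to \cite{BO} and which we take from \cite{AFL,Ler}.

Some bound on the dimension is necessary in Question (A): every connected finite complex has a stably exact model of large dimension (Proposition \ref{prop:stable}). We do not decide whether it has an exact one. Nor do we treat manifolds of odd dimension or, except in Remark \ref{rema:singular}, singular algebras.

\paragraph*{Contents.} Section \ref{sec:prelim} fixes notation and recalls an approximation lemma. In Section \ref{sec:obstruction}, we study real varieties whose Grothendieck group has cardinality less than the continuum, and we answer Question (A). In Section \ref{sec:existence}, we construct models. We answer Question (B) and show that the congruence condition in the main theorem cannot be removed.

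\section{Preliminaries}\label{sec:prelim}

A variety is a separated scheme of finite type over a field. We write $\cf$ for the cardinality of $\Rb$, and $A_\Qb=A\otimes\Qb$ for an abelian group $A$. We use the following standard facts about a smooth quasi-projective variety $X$.
\begin{itemize}
\item The Chern character is an isomorphism $\Kr_0(X)_\Qb\cong\CH^*(X)_\Qb$ \cite[Example 15.2.16]{Ful}.
\item For $U\subseteq X$ open, the restriction maps $\Kr_0(X)\to\Kr_0(U)$ and $\Pic(X)\to\Pic(U)$ are surjective.
\item Extension of the base field is injective on $\CH^*(X)_\Qb$ \cite[Appendix to Lecture 1]{Blo}.
\end{itemize}

Suppose that the base field is $\Rb$. The real locus $X(\Rb)$ is a manifold with the homotopy type of a finite complex, so $\KO(X(\Rb))$ is finitely generated. We denote by
\[\gamma^i:\CH^i(X)\to\Hr^i(X(\Rb),\Zb/2)\]
the Borel--Haefliger cycle class map. It sends $c_i(E)$ to $w_i(E(\Rb))$. If $Y\subseteq\Pb^n_\Rb$ is closed, then removing the quadric $\sum x_j^2=0$ from $Y$ yields an affine variety with the same real locus; we call it an \emph{affine part} of $Y$. For $s\in\Osc(X)$, we write $X_s$ for the open subset where $s$ is invertible.

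The next lemma is well known, see \cite{Sw77} and \cite[\S12.3]{BCR}.

\begin{lem}\label{lem:approx}
Let $X$ be a connected smooth real affine variety and let $M\subseteq X(\Rb)$ be compact and nonempty. Let $E$ and $E'$ be vector bundles on $X$ such that $E(\Rb)_{|M}\simeq E'(\Rb)_{|M}$. Then there exists $s\in\Osc(X)$ without zeros on $M$ such that $E$ and $E'$ are isomorphic over $X_s$.
\end{lem}

\begin{proof}
The bundle $E^\vee\otimes E'$ is a direct summand of a trivial bundle. By the Stone--Weierstrass theorem, its continuous sections over $M$ are therefore uniform limits of algebraic sections. Hence there is a morphism $u:E\to E'$ which is invertible at every point of $M$. Let $g_1,\ldots,g_m$ generate the ideal of the zero scheme of $\det u$, and take $s=\sum g_j^2$.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

\subsection{Real varieties with small Chow groups}

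Let $k\subseteq\Rb$ be a real closed subfield of cardinality less than $\cf$, and set $K=k(i)\subseteq\Cb$. The field $K$ is algebraically closed and stable under complex conjugation, and $\Rb$ has infinite transcendence degree over $k$. Let $X_k$ be a smooth quasi-projective $k$-variety. We write $X_F$ for its base change to an extension $F$ of $k$.

\begin{lem}\label{lem:constant}
Fix $p\geqslant 0$ and suppose that $\CH^p(X_k)_\Qb\to\CH^p(X_\Rb)_\Qb$ is surjective. Then for every finitely generated extension $L$ of $K$, the map $\CH^p(X_K)_\Qb\to\CH^p(X_L)_\Qb$ is surjective.
\end{lem}

\begin{proof}
A given element of $\CH^p(X_L)_\Qb$ is the generic fibre of a class $z\in\CH^p(S\times X_K)_\Qb$, where $S$ is a smooth integral affine $K$-variety with function field $L$. Let $S'$ be the conjugate of $S$ over $k$, and let $z'\in\CH^p(S'\times X_K)_\Qb$ be the conjugate of $z$. The variety $S\times S'$ is integral because $K$ is algebraically closed.

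Choose a transcendence basis $t_1,\ldots,t_m$ of $L/K$, and real numbers $a_1,b_1,\ldots,a_m,b_m$ that are algebraically independent over $k$. The $2m$ numbers $a_j\pm ib_j$ are then algebraically independent over $K$. Extend $t_j\mapsto a_j+ib_j$ to a $K$-embedding $L\hookrightarrow\Cb$. This embedding is a point $s\in S(\Cb)$; let $\overline{s}\in S'(\Cb)$ be its conjugate. The image of $(s,\overline{s})$ in $S\times S'$ has a residue field of transcendence degree $2m$ over $K$, so it is the generic point.

Let $\pi:X_\Cb\to X_\Rb$ be the projection. The conjugate of the fibre $z_s\in\CH^p(X_\Cb)_\Qb$ is $z'_{\overline{s}}$, so
\[z_s+z'_{\overline{s}}=\pi^*\pi_*z_s.\]
By assumption, the class $\pi_*z_s$ is defined over $k$. Thus the right hand side is the base change of a class $c\in\CH^p(X_K)_\Qb$. Consider the class $w=z+z'-c$ on $S\times S'\times X_K$, where the three terms are pulled back along the projections. Its fibre at $(s,\overline{s})$ is zero. Since extension of the base field is injective on rational Chow groups, the generic fibre of $w$ is zero. Hence $w$ vanishes on $W\times X_K$ for some dense open subset $W$ of $S\times S'$.

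Pick $t\in S'(K)$ such that $W$ meets $S\times\{t\}$. Restricting $w$ to the generic point of $S\times\{t\}$, we find that the generic fibre of $z$ is the base change of $c-z'_t\in\CH^p(X_K)_\Qb$.
\end{proof}

The following consequence is a standard d\'evissage, compare \cite{Jan,To16}.

\begin{lem}\label{lem:kunneth}
Suppose that $\CH^*(X_k)_\Qb\to\CH^*(X_\Rb)_\Qb$ is surjective. Then for every $K$-variety $T$, the exterior product
\[\CH_*(T)_\Qb\otimes\CH_*(X_K)_\Qb\to\CH_*(T\times X_K)_\Qb\]
is surjective.
\end{lem}

\begin{proof}
We argue by induction on $\dim T$, the empty case being trivial. We may assume that $T$ is integral. Let $z\in\CH_*(T\times X_K)_\Qb$. By Lemma \ref{lem:constant}, there is a class $c\in\CH_*(X_K)_\Qb$ such that $z-[T]\times c$ vanishes over the generic point of $T$, hence over a dense open subset. By the localisation sequence, this difference is pushed forward from $T'\times X_K$ for a closed subvariety $T'$ of smaller dimension. The induction hypothesis applies to $T'$.
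\end{proof}

\subsection{The fundamental class of a real component}

\begin{prop}\label{prop:hodge}
Let $X$ be a connected smooth quasi-projective real variety of dimension $d=2n$ such that $\Kr_0(X)$ has cardinality less than $\cf$. Let $N$ be a compact oriented component of $X(\Rb)$. Then $\chi(N)\geqslant 0$. If $\chi(N)=0$, then
\[\int_N\mathrm{ch}(E(\Rb)\otimes\Cb)=0\]
for every vector bundle $E$ on $X$.
\end{prop}

\begin{proof}
Choose an open immersion $j:X\hookrightarrow Y$ into a connected smooth projective real variety. Since $Y$ has a real point, the manifold $Y(\Cb)$ is connected. Let $\iota:N\hookrightarrow Y(\Cb)$ be the inclusion and let $\alpha=\iota_*1\in\Hr^d(Y(\Cb),\Rb)$ be the Poincar\'e dual of $N$.

We first show that $\alpha$ has type $(n,n)$. The group $\CH^*(X)_\Qb\cong\Kr_0(X)_\Qb$ has cardinality less than $\cf$. We can therefore find a real closed subfield $k\subseteq\Rb$ of cardinality less than $\cf$ over which $X$, $Y$, $j$ and all elements of $\CH^*(X)_\Qb$ are defined. Let $\Gamma\subseteq Y\times X$ be the image of the closed immersion $(j,\mathrm{id}):X\to Y\times X$. By Lemma \ref{lem:kunneth} with $T=Y_K$, its cohomology class can be written as
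\[[\Gamma]=\sum_l a_l\times b_l\in\Hr^{2d}(Y(\Cb)\times X(\Cb),\Cb),\]
where the $a_l$ and $b_l$ are classes of algebraic cycles on $Y_\Cb$ and $X_\Cb$. The projection $\pr_2$ onto $X(\Cb)$ is proper. For $\beta\in\Hr^d(Y(\Cb),\Cb)$, the projection formula gives
\[j^*\beta=(\pr_2)_*(\pr_1^*\beta\cup[\Gamma])=\sum_l\Big(\int_{Y(\Cb)}\beta\cup a_l\Big)\,b_l.\]
If $\beta$ has type $(p,q)$ with $p\neq q$, then all these integrals vanish, so $j^*\beta=0$. As $N$ is contained in $X(\Cb)$, it follows that $\int_{Y(\Cb)}\alpha\cup\beta=\int_N\beta=0$. Thus $\alpha$ is orthogonal to $\Hr^{p,q}$ for all $(p,q)\neq(n,n)$, and it has type $(n,n)$.

Next, the class $\alpha$ is primitive. Indeed, let $h\in\Hr^2(Y(\Cb),\Rb)$ be the first Chern class of an ample line bundle defined over $\Rb$. The restriction of this bundle to $N$ is the complexification of a real line bundle, so its square is trivial and $\iota^*h=0$. Hence $\alpha\cup h=\iota_*\iota^*h=0$. The Hodge--Riemann relations \cite[Theorem 6.32]{Voi} now yield
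\[(-1)^n\int_{Y(\Cb)}\alpha\cup\alpha\geqslant 0,\]
with equality only if $\alpha=0$.

On the other hand, multiplication by $i$ identifies the tangent bundle of $N$ with its normal bundle in $Y(\Cb)$. For a basis $(e_1,\ldots,e_d)$ of a tangent space of $N$, the orientation given by $(e_1,\ldots,e_d,ie_1,\ldots,ie_d)$ is $(-1)^{d(d-1)/2}=(-1)^n$ times the complex orientation. The self-intersection number of $N$ is therefore
\[\int_{Y(\Cb)}\alpha\cup\alpha=(-1)^n\chi(N).\]
We conclude that $\chi(N)\geqslant 0$, and that $\alpha=0$ if $\chi(N)=0$.

Finally, let $E$ be a vector bundle on $X$ and extend $[E]$ to a class $\xi\in\Kr_0(Y)$. The restriction of $E(\Cb)$ to $N$ is $E(\Rb)_{|N}\otimes\Cb$, so
\[\int_N\mathrm{ch}(E(\Rb)\otimes\Cb)=\int_{Y(\Cb)}\alpha\cup\mathrm{ch}(\xi).\]
This vanishes if $\alpha=0$.
\end{proof}

\begin{cor}\label{cor:continuum}
Let $X$ be a connected smooth real affine variety of dimension $d$ whose real locus has a compact orientable component $N$ with $\chi(N)<0$. Then there are $\cf$ pairwise non-stably isomorphic vector bundles $E$ of rank $d+1$ on $X$ such that $E(\Rb)$ is trivial.
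\end{cor}

\begin{proof}
The dimension $d$ is even because $\chi(N)\neq 0$. By Proposition \ref{prop:hodge}, the group $\Kr_0(X)$ has at least $\cf$ elements. Since $\KO(X(\Rb))$ is countable, so does the kernel of $\Kr_0(X)\to\KO(X(\Rb))$. Each element of this kernel has rank $0$, so by Serre's splitting theorem it is of the form $[E]-[\Osc_X^{d+1}]$ with $E$ of rank $d+1$. The bundle $E(\Rb)$ is stably trivial and its rank exceeds the dimension of $X(\Rb)$, hence it is trivial.
\end{proof}

\begin{exe}
Let $M$ be the connected sum of $g\geqslant 2$ copies of $S^3\times S^3$. It is homotopy equivalent to a complex with cells in dimensions $0$, $3$ and $6$ only. As $\widetilde{\KO}(S^3)=\widetilde{\KO}(S^6)=0$, every real vector bundle on $M$ is stably trivial. Nevertheless $\chi(M)=2-2g<0$, so every smooth affine variety with real locus $M$ has an uncountable Grothendieck group.
\end{exe}

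\subsection{Question (A)}

\begin{theo}\label{theo:A}
Let $M$ be a closed connected orientable manifold of even dimension $d$. Suppose that $\chi(M)<0$, or that $\chi(M)=0$ and $4$ divides $d$. Let $(X,f)$ be a model of $M$ satisfying one of the following conditions.
\begin{itemize}
\item[(i)] The model is strict.
\item[(ii)] One has $\dim X\leqslant d$, and the ring $\Hr^*(M,\Zb/2)$ is generated by Stiefel--Whitney classes of vector bundles on $M$.
\end{itemize}
Then $(X,f)$ is not stably exact.
\end{theo}

\begin{proof}
Suppose that $\rho:\Kr_0(X)\to\KO(M)$ is bijective, and let $N$ be the component of $X(\Rb)$ containing $f(M)$. We claim that $N$ is a closed orientable manifold of dimension $d$ with $\chi(N)=\chi(M)$.

This is clear in case (i). In case (ii), Stiefel--Whitney classes depend only on the stable class of a bundle, so the surjectivity of $\rho$ implies that of
\[f^*:\Hr^*(N,\Zb/2)\to\Hr^*(M,\Zb/2).\]
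In particular $\Hr^d(N,\Zb/2)\neq 0$. Since $N$ is a connected manifold without boundary of dimension $\dim X\leqslant d$, it is compact of dimension $d$, and $f^*$ is bijective in degree $d$. By Poincar\'e duality, every nonzero homogeneous class on $N$ divides the generator of $\Hr^d(N,\Zb/2)$. Hence $f^*$ is injective, and thus bijective, in all degrees. It follows that $\chi(N)=\chi(M)$. Moreover, a closed connected $d$-manifold is orientable exactly when $\mathrm{Sq}^1$ vanishes on its mod $2$ cohomology in degree $d-1$. This holds for $M$, hence for $N$, and the claim is proved.

The group $\Kr_0(X)\cong\KO(M)$ is countable, so Proposition \ref{prop:hodge} applies to $N$ and gives $\chi(M)\geqslant 0$. We are therefore in the case where $\chi(M)=0$ and $4$ divides $d$. For every vector bundle $E$ on $X$, the same proposition gives
\[\int_M\mathrm{ch}(f^*E(\Rb)\otimes\Cb)=\deg(f)\int_N\mathrm{ch}(E(\Rb)\otimes\Cb)=0.\]
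As $\rho$ is surjective, we obtain $\int_M\mathrm{ch}(v\otimes\Cb)=0$ for all $v\in\KO(M)$. But $4$ divides $d$, so by Bott's theorem the complexification of a generator of $\widetilde{\KO}(S^d)\cong\Zb$ has nonzero Chern character. Its pullback along a degree one map $M\to S^d$ yields a contradiction.
\end{proof}

\begin{exe}\label{exe:products}
Every class in $\Hr^1(M,\Zb/2)$ is the first Stiefel--Whitney class of a line bundle, and the generator of $\Hr^2(S^2,\Zb/2)$ is the second Stiefel--Whitney class of the Hopf bundle. The cohomological condition in (ii) therefore holds for products of circles and closed orientable surfaces. Consequently, the manifolds $\Sigma_g\times(S^2)^m$ with $g\geqslant 2$ and the tori $(S^1)^{4m}$ with $m\geqslant 1$ have no stably exact model of their own dimension. Question (A) thus has a negative answer in every positive even dimension.
\end{exe}

\begin{rema}\label{rema:singular}
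The ring of polynomial functions on a nonsingular real algebraic set may have singular complex points. For surfaces, this extra freedom does not help. Let $X$ be an integral affine surface over $\Rb$ with $\Kr_0(X)$ countable, and let $N$ be a compact orientable component of $X(\Rb)$ contained in the smooth locus $U$. We show that $\chi(N)\geqslant 0$.

The residue field of a closed point of $U$ has finite projective dimension over $\Osc(X)$, so its class in $\Kr_0(U)$ lifts to $\Kr_0(X)$. Taking second Chern classes, we see that $\CH^2(U)$ is countable. Choose $Y$, $k$ and $\Gamma$ for $U$ as in the proof of Proposition \ref{prop:hodge}, requiring only that $\CH^2(U)_\Qb$ be defined over $k$. By Lemma \ref{lem:constant} for $p=2$, there is a class $c\in\CH^2(U_K)_\Qb$ such that $[\Gamma]-[Y_K]\times c$ is pushed forward from $D\times U_K$, where $D$ is the normalisation of a curve in $Y_K$. A class of type $(2,0)$ or $(0,2)$ on $Y(\Cb)$ pulls back to zero on $D(\Cb)$, so it restricts to zero on $U(\Cb)$ by the projection formula. Thus the class of $N$ has type $(1,1)$, and the proof of the inequality goes through unchanged.
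\end{rema}

\section{Existence of models}\label{sec:existence}

\subsection{Stably exact models}

\begin{lem}\label{lem:localise}
Let $Y$ be a connected smooth real affine variety and let $M\subseteq Y(\Rb)$ be homeomorphic to a connected finite complex. If $\Kr_0(Y)$ is finitely generated and $\Kr_0(Y)\to\KO(M)$ is surjective, then there exists $s\in\Osc(Y)$ without zeros on $M$ such that $Y_s$ is a stably exact model of $M$.
\end{lem}

\begin{proof}
The kernel of $\Kr_0(Y)\to\KO(M)$ is generated by finitely many classes $[E_l]-[E_l']$. After adding trivial bundles, we may assume that $E_l(\Rb)$ and $E_l'(\Rb)$ are isomorphic over $M$. Let $s$ be the product of the functions given by Lemma \ref{lem:approx} for these pairs. In the factorisation
\[\Kr_0(Y)\to\Kr_0(Y_s)\to\KO(M),\]
the first map is surjective and kills the kernel of the composite. The second map is therefore bijective.
\end{proof}

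\begin{prop}\label{prop:stable}
Every connected finite CW-complex $M$ has a stably exact model.
\end{prop}

\begin{proof}
Choose finitely many vector bundles whose classes generate $\KO(M)$. Their classifying maps define a map $M\to G(\Rb)$, where $G$ is a product of Grassmannians. Let $G^\circ$ be an affine part of $G$ and choose an embedding $M\hookrightarrow\Rb^m$. We obtain an embedding of $M$ in the real locus of $Y=G^\circ\times\Abb^m$. The tautological bundles show that $\Kr_0(Y)\to\KO(M)$ is surjective. The group $\Kr_0(Y)$ is a quotient of $\Kr_0(G)$, which is finitely generated because $G$ is cellular. Now apply Lemma \ref{lem:localise}.
\end{proof}

\subsection{Question (B)}

We recall the classification of rank $2$ bundles on a smooth real affine surface $X$, following \cite[\S3.2]{Ler}. Let $\Lc$ be a line bundle on $X$ and set $L=\Lc(\Rb)$.
\begin{itemize}
\item[(a)] The Euler class is a bijection from the set of isomorphism classes of pairs $(E,\theta)$, where $E$ has rank $2$ and $\theta:\det E\to\Lc$ is an isomorphism, to the Chow--Witt group $\widetilde{\CH}^2(X,\Lc)$ \cite[\S6]{AF}.
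\item[(b)] The real cycle class map $\widetilde{\gamma}^2$ carries this Euler class to the topological one. By \cite[Proposition 2.2.5]{AFL}, it sits in a cartesian square
\[\begin{tikzcd}
\widetilde{\CH}^2(X,\Lc)\arrow[r]\arrow[d,"\widetilde{\gamma}^2"'] & \CH^2(X)\arrow[d,"\gamma^2"]\\
\Hr^2(X(\Rb),\Zb(L))\arrow[r] & \Hr^2(X(\Rb),\Zb/2).
\end{tikzcd}\]
\item[(c)] If $X_\Cb$ is rational, then $\gamma^2$ is bijective. This follows from \cite[Theorems 1.3 and 3.2]{CTS}, see \cite[Example 3.9]{Ler}.
\end{itemize}
The rank $2$ case of the next lemma is essentially contained in \cite[Theorem 3.7 and Example 3.9]{Ler}.

\begin{lem}\label{lem:criterion}
Let $X$ be a smooth real affine surface such that $X_\Cb$ is rational and $X(\Rb)$ is nonempty and connected. If $\gamma^1$ is bijective, then $\rho_r:\Vsc_r(X)\to\Vsc_r^{\mathrm{top}}(X(\Rb))$ is bijective for every $r$.
\end{lem}

\begin{proof}
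The case $r=1$ is the assumption on $\gamma^1$. By (b) and (c), the map $\widetilde{\gamma}^2$ is bijective for every $\Lc$.

Let $r=2$. A topological plane bundle with an isomorphism from its determinant to $L$ is determined by its Euler class in $\Hr^2(X(\Rb),\Zb(L))$. Since every real line bundle $L$ is algebraic, (a) shows that $\rho_2$ is surjective. Now suppose that $E(\Rb)\simeq E'(\Rb)$. By the case $r=1$, there are isomorphisms $\theta:\det E\to\Lc$ and $\theta':\det E'\to\Lc$ for some $\Lc$. As $X(\Rb)$ is connected, the two topological Euler classes agree up to sign, and they agree after replacing $\theta'$ with $-\theta'$ if necessary. Since $\widetilde{\gamma}^2$ is injective, (a) gives $E\simeq E'$.

Let $r\geqslant 3$. A topological bundle of rank $r$ on a surface is the sum of a plane bundle and a trivial bundle, so $\rho_r$ is surjective. If $E(\Rb)\simeq E'(\Rb)$, then $E$ and $E'$ have the same Chern classes, because $\gamma^1$ and $\gamma^2$ are injective. On a smooth surface, the rank and the Chern classes determine the class in $\Kr_0(X)$ \cite[Example 15.3.6]{Ful}. Thus $E$ and $E'$ are stably isomorphic, hence isomorphic by Bass's cancellation theorem since $r>\dim X$.
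\end{proof}

\begin{theo}\label{theo:B}
For a closed connected surface $M$, the following are equivalent.
\begin{itemize}
\item[(i)] The surface $M$ has a strict exact model.
\item[(ii)] The surface $M$ has a stably exact model of dimension $\leqslant 2$.
\item[(iii)] The surface $M$ is a sphere, a torus or a non-orientable surface.
\end{itemize}
\end{theo}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Example \ref{exe:products}. Assume (iii). We first choose a smooth projective rational surface over $\Rb$ with real locus $M$ for which $\gamma^1$ is surjective.
\begin{itemize}
\item For the sphere, take the quadric $x_1^2+x_2^2+x_3^2=x_0^2$. Here $\Hr^1(M,\Zb/2)=0$.
\item For the torus, take $\Pb^1\times\Pb^1$. The classes of the two rulings generate $\Hr^1(M,\Zb/2)$.
\item For the connected sum of $g\geqslant 1$ projective planes, blow up $g-1$ distinct real points of $\Pb^2$. The classes of a line and of the exceptional curves generate $\Hr^1(M,\Zb/2)$.
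\end{itemize}
Let $Y$ be an affine part of this surface. The group $\Pic(Y)$ is finitely generated, so the kernel of $\gamma^1$ is generated by finitely many line bundles, each of which is topologically trivial on $M$. By Lemma \ref{lem:approx}, they all become trivial on $X=Y_s$ for some $s$ without real zeros. Then $X(\Rb)=M$. Since $\Pic(Y)\to\Pic(X)$ is surjective, the map $\gamma^1:\Pic(X)\to\Hr^1(M,\Zb/2)$ is bijective. By Lemma \ref{lem:criterion}, the model $X$ is exact.
\end{proof}

We conclude with two examples concerning the hypotheses of Section \ref{sec:obstruction}.

\begin{exe}
The condition that $4$ divide $d$ cannot be removed from Theorem \ref{theo:A}, in any dimension. For $d=2$, this is shown by the torus $T$. For $m\geqslant 1$, the manifold $M=T\times S^{4m}$ is orientable of dimension $4m+2$ and has Euler characteristic $0$. We show that it has a strict stably exact model.

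Let $X\subseteq\Pb^1\times\Pb^1$ be the exact model of $T$ constructed above, and let $Y$ be the product of $X$ with the standard algebraic $4m$-sphere. Then $Y$ is open in $\Pb^1\times\Pb^1\times Q$ for a smooth projective quadric $Q$, so $\Kr_0(Y)$ is finitely generated by \cite{Sw85} and the projective bundle formula. Moreover
\[\KO(M)=\KO(T)\oplus\KO^{-4m}(T).\]
The second summand is generated as a $\KO(T)$-module by a generator of $\widetilde{\KO}(S^{4m})$. For $m$ even, this is Bott periodicity. For $m$ odd, it holds because $\widetilde{\KO}(S^{4m+1})=\widetilde{\KO}(S^{4m+2})=0$. This generator is algebraic by \cite{Fos}, so $\Kr_0(Y)\to\KO(M)$ is surjective and Lemma \ref{lem:localise} applies.
\end{exe}

\begin{exe}
Compactness cannot be removed from Corollary \ref{cor:continuum}. Let $Y$ be the rational strict exact model of $M=\Sigma_g\#\Pb^2(\Rb)$ constructed above. Let $C\subseteq M$ be the core of the M\"obius band, so that $M\setminus C$ is $\Sigma_g$ with a point removed. Choose $\Lc\in\Pic(Y)$ with $\gamma^1(\Lc)=[C]$. The bundle $\Lc(\Rb)$ has a smooth section whose zero set is $C$ and which is transverse to the zero section. Approximate it in the $\mathcal{C}^1$ topology by an algebraic section $\sigma$, and let $X\subseteq Y$ be the affine open subset where $\sigma\neq 0$. Then $X(\Rb)$ is diffeomorphic to $M\setminus C$.

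The restriction map identifies $\Hr^1(M,\Zb/2)/\langle[C]\rangle$ with $\Hr^1(X(\Rb),\Zb/2)$. Hence the composite
\[\Pic(Y)/\langle\Lc\rangle\to\Pic(X)\xrightarrow{\gamma^1}\Hr^1(X(\Rb),\Zb/2)\]
is bijective. The first map is surjective, so $\gamma^1$ is bijective. By Lemma \ref{lem:criterion}, algebraic and topological vector bundles on $X$ agree in every rank. Thus the obstruction for $\Sigma_g$ disappears as soon as one point is removed.
\end{exe}

\end{document}
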